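# Maximal Hamiltonian Symmetries of the Space of Linear Symplectic Connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox showed that, on a compact symplectic manifold, the Cahen–Gutt function, the Ricci tensor, and a translational term form a moment map for a Lie algebra acting on the space of symplectic connections. This action is extended here from Hamiltonian vector fields to all compactly supported vector fields on an arbitrary symplectic manifold, and it is integrated to a Lie group. The limits of such extensions are then determined. Among the Lie algebras of local functionals that contain the components of the Ricci tensor and generate local flows, there is a largest one. There is likewise a largest one whose elements are polynomial and generate global flows. Both are described explicitly. Finally, all Lie algebras of polynomial local functionals that contain Fox's algebra and are invariant under Hamiltonian diffeomorphisms are classified.

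## 1. Introduction

Let $(M,\Omega)$ be a connected symplectic manifold of dimension $2n$, and put $\Omega_k=\Omega^k/k!$. The torsion-free connections for which $\Omega$ is parallel form an affine space $\mathbb S$, modeled on the sections of $E=S^3(T^*M)$. The fibers of $E$ carry a symplectic form $\omega$, whose integral makes $\mathbb S$ symplectic. This paper asks how large a Hamiltonian symmetry algebra of $\mathbb S$ can be.

M. Cahen and S. Gutt [4] found a moment map $\mathscr K(\nabla)\in C^\infty(M)$ for the group $\operatorname{Ham}$ of Hamiltonian diffeomorphisms. For compact $M$, D. J. F. Fox [8, Theorem 6.4] enlarged the infinitesimal action to a Hamiltonian action of a Lie algebra $\hat{\mathfrak h}$. His moment map identifies $\hat{\mathfrak h}$ with the span of the constants and the functionals
$$\int_M f\mathscr K(\nabla)\,\Omega_n,\qquad \mathscr R_\alpha=\int_M\alpha_{ij}R^{ij}\,\Omega_n,\qquad \Theta_\gamma=\int_M\omega(\gamma,\nabla-\nabla^0)\,\Omega_n,$$
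where $R_{ij}$ is the Ricci tensor and $\nabla^0\in\mathbb S$ is a reference connection.

Later T. Diez and T. Ratiu [6, Section 6] computed a nonequivariant moment map for the full symplectomorphism group and integrated its cocycle. They also treated moment maps and central extensions for symplectic affine actions in general [6, Section 2]. On surfaces there is, in addition, W. Goldman's moment map [10] for diffeomorphisms acting on projective structures. Its relation to $\mathscr K$ is explained in [9].

The first result, Theorem 3.2, is that in every dimension the vector fields need not be Hamiltonian, symplectic, or even volume preserving. For any compactly supported vector field $X$, put
$$\mathscr J_X(\nabla)=\int_M X_j\nabla_iR^{ij}\,\Omega_n+\tfrac12\int_M X^\flat\wedge\operatorname{cs}(\nabla,\nabla^0)\wedge\Omega_{n-2},\tag{1.1}$$
where $\operatorname{cs}$ is the Chern–Simons form and $\Omega_{-1}=0$. For a space $\mathfrak v$ of such vector fields, let $\hat{\mathfrak g}(\mathfrak v)$ be the span of the constants, the $\mathscr J_X$ with $X\in\mathfrak v$, and the $\mathscr R_\alpha$ and $\Theta_\gamma$ with $\alpha,\gamma$ compactly supported. Write $\hat{\mathfrak g}$ when all $X$ are allowed. Then $\hat{\mathfrak h}=\hat{\mathfrak g}(\mathfrak{ham})$, and $\hat{\mathfrak g}$ is the Lie algebra of a Lie group acting on $\mathbb S$ with an equivariant moment map. The same holds for
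$$\hat{\mathfrak g}^+=\hat{\mathfrak g}+\mathcal U_2,$$
where $\mathcal U_2$ consists of the integrals of pointwise quadratic forms in $\nabla-\nabla^0$. Compactness of $M$ is not needed.

The main results show where this process ends. Let $\mathcal L$ be the Lie algebra of local functionals on $\mathbb S$, and let $\mathcal P$ be the subalgebra of polynomial ones. Let $\mathcal U^\infty\subset\mathcal L$ and $\mathcal U\subset\mathcal P$ consist of the functionals whose densities involve no derivatives of $\nabla-\nabla^0$. Theorem 7.4 asserts the following for every Lie subalgebra $\mathfrak k\subset\mathcal L$ that contains the $\mathscr R_\alpha$.

- Hamilton's equation is well posed for all elements of $\mathfrak k$ if and only if $\mathfrak k\subset\hat{\mathfrak g}+\mathcal U^\infty$.
- If $\mathfrak k\subset\mathcal P$, then all its Hamiltonian vector fields are complete if and only if $\mathfrak k\subset\hat{\mathfrak g}^+$.

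In particular, if a Hamiltonian group action extends Fox's action and has a polynomial local moment map, then its Lie algebra acts through $\hat{\mathfrak g}^+$.

Theorem 7.6 lists all $\operatorname{Ham}$-invariant Lie algebras between $\hat{\mathfrak g}(\mathfrak{ham})$ and $\mathcal P$, with no assumption of closedness or integrability. They are
$$\hat{\mathfrak g}(\mathfrak v),\qquad\hat{\mathfrak g}(\mathfrak v)+\mathcal U_2,\qquad\hat{\mathfrak g}(\mathfrak v)+\mathcal U,\qquad\mathcal P_{\le2},\qquad\mathcal P.\tag{1.2}$$
Here $\mathcal P_{\le2}$ consists of the functionals of degree at most two. The space $\mathfrak v$ consists either of all compactly supported vector fields, or of the symplectic or divergence-free ones with flux in a prescribed subspace.

Several ingredients have antecedents. For symplectic $X$, the functional (1.1) is necessarily the moment map of [6], up to normalization and a constant. The Chern–Simons form appears in this context in [9]. The operator $D_X$ of Lemma 3.1 is a symplectic version of Kosmann's Lie derivative [12]. Lemma 4.1 is an instance of Dynkin's maximality results [7], and Lemma 6.1 is a Lie algebra counterpart of Gromov's maximality theorem [11, Section 3.4.4]. Both are proved directly. Subalgebras of matrix differential operators in one variable are studied in [3, 5]. Identity (5.1) is in the spirit of the differentiators of [2], and Lemma 5.3 is a prolongation argument in the sense of É. Cartan.

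Section 2 fixes notation and Section 3 constructs the actions. Sections 4–6 treat, in turn, the linear algebra of a fiber of $E$, differential operators on $E$, and vector fields on $M$. Section 7 proves the maximality and classification theorems.

## 2. Preliminaries

**2.1.** The abstract index conventions are those of [8]. Thus $X^\flat_i=X_i=X^p\Omega_{pi}$ and $X^i=\Omega^{ip}X_p$, so that $a_pb^p=-a^pb_p$. The Hamiltonian vector field of $f$ satisfies $H_f^\flat=-df$, and $\mathfrak{ham}=\{H_f:f\in C_c^\infty(M)\}$. The group $\operatorname{Ham}$ is generated by compactly supported Hamiltonians. Divergences refer to $\Omega_n$. Put
$$\omega(\Pi,\Upsilon)=\Pi_{ijk}\Upsilon^{ijk},\qquad\langle\Pi,\Upsilon\rangle=\int_M\omega(\Pi,\Upsilon)\,\Omega_n .$$
The rank of $E$ is at least four. A Darboux chart trivializes $E$ so that $\omega$ is constant.

Points of $\mathbb S$ are written $\nabla=\nabla^0+\Pi$, and $\delta_\Upsilon$ is the variation in the direction $\Upsilon$. The curvature satisfies $R_{ij[kl]}=0$ and
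$$R_p{}^p{}_{kl}=2R_{kl},\qquad\delta_\Upsilon R_{ij}=\nabla_p\Upsilon_{ij}{}^p,\qquad(\mathfrak L_X\nabla)_{ij}{}^k=\nabla_i\nabla_jX^k+X^pR_{pij}{}^k.\tag{2.1}$$
For two-forms $\sigma$ and $\tau$,
$$\sigma\wedge\tau\wedge\Omega_{n-2}=\big(\tfrac14\sigma_p{}^p\tau_q{}^q-\tfrac12\sigma_{ij}\tau^{ij}\big)\Omega_n.\tag{2.2}$$

**2.2.** A *local functional* is a function $F(\nabla^0+\Pi)=\int_M\phi(j^k\Pi)\,\Omega_n$, where $\phi$ is a smooth function on some jet bundle $J^kE$ that vanishes over the complement of a compact subset of $M$. It is *polynomial* if $\phi$ can be taken polynomial on the fibers, of bounded degree. It is *ultralocal* if one can take $k=0$. This defines $\mathcal L$, $\mathcal P$, $\mathcal U^\infty$, and $\mathcal U$, independently of $\nabla^0$. A subscript $d$ indicates homogeneity of degree $d$ in $\Pi$. The spaces $\mathcal P_{\le d}$ do not depend on $\nabla^0$. Notation such as $\mathcal U(U)$ indicates compact support in the open set $U$.

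The gradient $V_F(\nabla)\in\Gamma_c(E)$ is defined by $\delta_\Upsilon F=\langle V_F,\Upsilon\rangle$. The Hamiltonian vector field of $F$ is $-V_F$, and $\mathcal L$ is a Lie algebra under
$$\{F,G\}=\langle V_F,V_G\rangle=\delta_{V_G}F .$$

**2.3.** Let $\mathfrak D$ be the Lie algebra of compactly supported differential operators on $E$ that are skew-adjoint for $\langle\cdot,\cdot\rangle$. The linearization $D_F(\nabla)$ of $V_F$ at $\nabla$ lies in $\mathfrak D$. For $D\in\mathfrak D$ put $Q_D=\frac12\langle D\Pi,\Pi\rangle$. Each element of $\mathcal P_{\le2}$ is uniquely of the form $Q_D+\Theta_\gamma+c$, and its gradient is $D\Pi+\gamma$. Hence
$$\{Q_D+\Theta_\gamma,\;Q_{D'}+\Theta_{\gamma'}\}=Q_{[D,D']}+\Theta_{D\gamma'-D'\gamma}+\langle\gamma,\gamma'\rangle.\tag{2.3}$$

For $\alpha\in S^2(T_x^*M)$, let $\varrho(\alpha)$ be the derivation of the symmetric algebra that sends $u_i$ to $\alpha_i{}^pu_p$. Acting on $E_x$, these derivations form a subalgebra $\mathfrak s_x\subset\mathfrak{sp}(E_x)$ isomorphic to $\mathfrak{sp}(2n,\mathbb R)$. Let $\mathfrak s\subset\mathfrak l$ be the spaces of compactly supported sections with values in $\mathfrak s_x$ and in $\mathfrak{sp}(E_x)$, respectively.

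The skew-adjoint operators of order at most one with scalar first order symbol are exactly those of the form
$$\nabla^0_X+\tfrac12\operatorname{div}X+A,\qquad A\in\Gamma(\mathfrak{sp}(E)).\tag{2.4}$$
Let $\mathfrak a^+\subset\mathfrak D$ consist of the compactly supported ones, and let $\mathfrak a\subset\mathfrak a^+$ be defined by $A\in\mathfrak s$. Neither space depends on $\nabla^0$. An operator has *type* $\mathfrak a^+$ or $\mathfrak a$ on an open set if its restriction to that set has the corresponding form.

**2.4.** The following observation is used repeatedly.

**Lemma 2.1.** *Let $N$ be a $C^\infty(M)$-submodule of $\Gamma_c(\mathcal T)$, where $\mathcal T$ is a tensor bundle, and let $N_x$ be its space of values at $x$. If $N_x=\mathcal T_x$, then $N\supset\Gamma_c(U,\mathcal T)$ for some neighborhood $U$ of $x$. If $N$ is $\operatorname{Ham}$-invariant, then the $N_x$ are $\operatorname{Sp}(T_xM)$-submodules forming a subbundle, and $N$ is the space of all its compactly supported sections.*

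*Proof.* Elements of $N$ that form a basis at $x$ form a frame near $x$. For the second claim, combine this with the transitivity of $\operatorname{Ham}$ on symplectic frames and a partition of unity. ∎

## 3. Hamiltonian actions covering arbitrary diffeomorphisms

**3.1.** Regard $\Pi$ and the curvatures $R$, $R^0$ as endomorphism-valued forms. The Chern–Simons form and its variation are
$$\operatorname{cs}=\operatorname{tr}\big(2\Pi\wedge R^0+\Pi\wedge d_{\nabla^0}\Pi+\tfrac23\Pi\wedge\Pi\wedge\Pi\big),\qquad\delta_\Upsilon\operatorname{cs}=2\operatorname{tr}(\Upsilon\wedge R)+d\operatorname{tr}(\Upsilon\wedge\Pi).$$
Although (1.1) appears to be cubic in $\Pi$, it is quadratic.

**Lemma 3.1.** *Put $D_X=\nabla^0_X+\frac12\operatorname{div}X+\varrho(\nabla^0_{(i}X_{j)})$. Then*
$$V_{\mathscr R_\alpha}=-\nabla^0_{(i}\alpha_{jk)}-\tfrac23\varrho(\alpha)\Pi,\qquad V_{\mathscr J_X}=(\mathfrak L_X\nabla^0)_{(ijk)}+D_X\Pi .$$
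*If $X$ is symplectic, then $V_{\mathscr J_X}=\mathfrak L_X\nabla$.*

*Proof.* By (2.1), $V_{\mathscr R_\alpha}=-\nabla_{(i}\alpha_{jk)}$. Since $\varrho(\alpha)\Pi=3\alpha_{(i}{}^p\Pi_{jk)p}$, this is the first formula.

The first term of (1.1) equals $-\int_M\nabla_iX_jR^{ij}\,\Omega_n$. By (2.1) and $\delta_\Upsilon(\nabla_iX_j)=-\Upsilon_{ij}{}^pX_p$, its gradient is $\nabla_{(i}\nabla_jX_{k)}+X_{(i}R_{jk)}$.

For the second term put $\beta=dX^\flat$, so that $\beta_p{}^p=2\operatorname{div}X$. Symmetric tensors satisfy $\operatorname{tr}(AB)=-A_{kl}B^{kl}$. Therefore (2.1) and (2.2) give
$$\begin{aligned}
X^\flat\wedge\operatorname{tr}(\Upsilon\wedge R)\wedge\Omega_{n-2}&=(X^pR_{pijk}-X_iR_{jk})\Upsilon^{ijk}\,\Omega_n,\\
\beta\wedge\operatorname{tr}(\Upsilon\wedge\Pi)\wedge\Omega_{n-2}&=\big((\operatorname{div}X)\Pi_{ijk}-\beta_i{}^p\Pi_{jkp}\big)\Upsilon^{ijk}\,\Omega_n .
\end{aligned}$$
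Integrating by parts and adding the contributions gives
$$V_{\mathscr J_X}=(\mathfrak L_X\nabla)_{(ijk)}+\tfrac12(\operatorname{div}X)\Pi_{ijk}-\tfrac12\beta_{(i}{}^p\Pi_{jk)p}.\tag{3.1}$$
This proves the last claim.

Write $\nabla^0_iX_j=A_{ij}+\frac12\beta_{ij}$ with $A$ symmetric. The difference $\mathfrak L_X\nabla-\mathfrak L_X\nabla^0$ is the Lie derivative of $\Pi_{ij}{}^k$. With $k$ lowered, it equals
$$\nabla^0_X\Pi_{ijk}+(A+\tfrac12\beta)_i{}^p\Pi_{pjk}+(A+\tfrac12\beta)_j{}^p\Pi_{ipk}+(A-\tfrac12\beta)_k{}^p\Pi_{ijp}.$$
Its symmetrization is $\nabla^0_X\Pi+\varrho(A)\Pi+\frac12\beta_{(i}{}^p\Pi_{jk)p}$. The last term cancels the last term of (3.1). ∎

**3.2.** Let $\operatorname{Aut}_c(TM,\Omega)$ and $\operatorname{Aut}_c(E,\omega)$ be the groups of compactly supported automorphisms of these symplectic vector bundles, with no condition on the underlying diffeomorphism. They are Lie groups, whose Lie algebras are the compactly supported infinitesimal automorphisms [1, 13]. The first maps to the second by the third symmetric power of the dual. If $\Phi\in\operatorname{Aut}_c(E,\omega)$ covers $\varphi$, put
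$$\Phi\Pi=|\varphi_*\Omega_n/\Omega_n|^{1/2}\;\Phi\circ\Pi\circ\varphi^{-1}.$$
By change of variables, this representation preserves $\langle\cdot,\cdot\rangle$. Both groups therefore act on the Heisenberg group $\operatorname{Heis}=\Gamma_c(E)\times\mathbb R$, whose product is
$$(\gamma,c)(\gamma',c')=\big(\gamma+\gamma',\,c+c'+\tfrac12\langle\gamma,\gamma'\rangle\big).$$

**Theorem 3.2.** *On any connected symplectic manifold, $\hat{\mathfrak g}$ and $\hat{\mathfrak g}^+$ are Lie subalgebras of $\mathcal P$ that do not depend on $\nabla^0$. They are the Lie algebras of*
$$\hat G=\operatorname{Heis}\rtimes\operatorname{Aut}_c(TM,\Omega),\qquad\hat G^+=\operatorname{Heis}\rtimes\operatorname{Aut}_c(E,\omega).$$
*The actions $\nabla^0+\Pi\mapsto\nabla^0+\Phi\Pi+\gamma$ are Hamiltonian, with injective equivariant moment map $\mathbb M(\nabla)(F)=F(\nabla)$. For $\hat G$ this reads*
$$\mathbb M(\nabla)(c,X,\alpha,\gamma)=c+\mathscr J_X(\nabla)+\mathscr R_\alpha(\nabla)+\Theta_\gamma(\nabla).$$
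*Every compactly supported symplectomorphism acts on $\mathbb S$ as an element of $\hat G$. If $M$ is compact, then $\mathbb M$ maps $\mathbb S$ onto a coadjoint orbit, and the subalgebra $\hat{\mathfrak g}(\mathfrak{ham})$ is Fox's $\hat{\mathfrak h}$.*

*Proof.* Differentiating the representation identifies the Lie algebras of the two automorphism groups with $\mathfrak a$ and $\mathfrak a^+$. By Lemma 3.1,
$$\hat{\mathfrak g}=\{F\in\mathcal P_{\le2}:D_F\in\mathfrak a\},\qquad\hat{\mathfrak g}^+=\{F\in\mathcal P_{\le2}:D_F\in\mathfrak a^+\}.$$
These descriptions do not involve $\nabla^0$. Identify $(\gamma,c,D)$ with $F=Q_D+\Theta_\gamma+c$. Then (2.3) is the bracket of the semidirect product, and
$$\tfrac{d}{dt}\big|_{t=0}\exp(-tF)\cdot\nabla=-D\Pi-\gamma=-V_F .$$

Equivariance means $\operatorname{Ad}_gF=F\circ g^{-1}$. For $g=\Phi$, both sides equal $Q_{\Phi D\Phi^{-1}}+\Theta_{\Phi\gamma}+c$. For $g=\exp\Theta_\gamma$, it is Taylor's formula, because $\{\Theta_\gamma,\cdot\}=-\delta_\gamma$. Together with the central $\mathbb R$, these elements generate the groups.

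The $\Theta_\gamma$ separate points, so $\mathbb M$ is injective. A symplectomorphism $\psi$ acts by $\Pi\mapsto\psi_*\Pi+(\psi_*\nabla^0-\nabla^0)$, which has the required form. For compact $M$ the translations are transitive, so the image of $\mathbb M$ is one orbit. Finally, by [4], $\int_Mf\mathscr K\,\Omega_n$ has gradient $\mathfrak L_{H_f}\nabla$, so it differs from $\mathscr J_{H_f}$ by a constant. ∎

**Remark 3.3.** Since $R=R^0+d_{\nabla^0}\Pi+\Pi\wedge\Pi$, the functional $\int_MT^{ijkl}R_{ijkl}\,\Omega_n$ lies in $\hat{\mathfrak g}^+$ for every compactly supported $T$. Thus the entire curvature tensor is a component of the moment map of $\hat G^+$.

## 4. Cubic tensors on a symplectic vector space

**4.1.** Fix $x\in M$. The two lemmas of this section can be checked after complexification. In their proofs, $\mathbb V=T_x^*M\otimes\mathbb C$, $\mathbb E=S^3\mathbb V$, and $\mathfrak s_x$ becomes $\mathfrak{sp}(\mathbb V)$. Elements of $\mathbb E$ are written as cubic polynomials in a symplectic basis $p_i,q_i$, of weights $\epsilon_i,-\epsilon_i$. Let $\mathbb V_0$ be the span of the $p_i,q_i$ with $i\ge2$.

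**Lemma 4.1.** *The subalgebra $\mathfrak s_x\subset\mathfrak{sp}(E_x)$ is maximal and equals its normalizer.*

*Proof.* Label irreducible modules by their highest weights. The standard decomposition is
$$\mathfrak{sp}(\mathbb E)=S^2(S^3\mathbb V)=[6]\oplus[4,2]\oplus[3,1]\oplus[2],$$
where the two middle summands are absent if $n=1$. There is no trivial summand, which proves the claim about the normalizer.

Let $\mathfrak m$ be a subalgebra strictly containing $[2]=\mathfrak{sp}(\mathbb V)$. The summand $[6]$ is spanned by the elements $v^3\cdot v^3\in S^2\mathbb E$. The bracket of $u^3\cdot u^3$ and $v^3\cdot v^3$ is a nonzero multiple of $\omega(u^3,v^3)\,u^3\cdot v^3$, and these elements span $S^2\mathbb E$. So it suffices to show that $[6]\subset\mathfrak m$.

Suppose not. By Schur's lemma, the sextic $v\mapsto\omega(Av^3,v^3)$ vanishes for each $A\in\mathfrak m$. Since $\omega([A,B]a,a)=2\omega(Aa,Ba)$, the space $Z=\mathfrak m\,p_1^3$ is isotropic. It is also stable under $p_1\partial_{q_1}$ and $\mathfrak{sp}(\mathbb V_0)$, since these annihilate $p_1^3$.

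Let $A\in\mathfrak m$ be a lowest weight vector of $[4,2]$ or of $[3,1]$. It commutes with the lowering operators, which generate $\mathbb E$ from $p_1^3$. Hence $Ap_1^3\neq0$.

In the first case $Ap_1^3$ has weight $-\epsilon_1-2\epsilon_2$. So $Z$ contains $q_1q_2^2$, and hence $p_1p_2^2$. In the second case $Ap_1^3$ has weight $-\epsilon_2$, and is a lowest weight vector for $\mathfrak{sp}(\mathbb V_0)$ in $p_1q_1\mathbb V_0\oplus S^3\mathbb V_0$. So $Z$ contains $p_1q_1q_2$, and hence $p_1q_1p_2$. In both cases $Z$ fails to be isotropic. ∎

**4.2.** The next lemma controls the symbols that arise in Section 5.

**Lemma 4.2.** *Let $C\in\operatorname{End}(E_x)$. If $eCe'-e'Ce\in\mathfrak s_x+\mathbb R\operatorname{Id}$ for all $e,e'\in\mathfrak s_x$, then $C$ is scalar.*

*Proof.* Let $v\ne0$ and $e'v=0$. Applying the hypothesis to $v^3$ gives $e'Cev^3\in v^2\mathbb V$. The vectors $ev^3$ fill $v^2\mathbb V$. Hence the image of $C(v^2\mathbb V)$ in $\mathbb E/v^2\mathbb V$ is killed by the annihilator of $v$ in $\mathfrak{sp}(\mathbb V)$.

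Suppose $n\ge2$, and choose the basis so that $v=p_1$. The $\mathfrak{sp}(\mathbb V_0)$-invariants of the quotient are spanned by $p_1q_1^2$ and $q_1^3$. Their images under $p_2\partial_{q_1}+p_1\partial_{q_2}$ are independent in the quotient. It follows that $C(v^2\mathbb V)\subset v^2\mathbb V$ for every $v$.

Write $C(v^2u)=v^2b(v,u)$. The map $b(\cdot,u)$ is holomorphic on $\mathbb V\setminus0$ and homogeneous of degree zero, so it is a constant $b(u)$. Polarization gives $C(vv'u)=vv'b(u)$, and so $v'b(u)=u\,b(v')$. Therefore $b$ is scalar, and so is $C$.

Suppose $n=1$. The first paragraph gives $C(q^3)\in qS^2\mathbb V$. The endomorphisms satisfying the hypothesis form a submodule of $\operatorname{End}\mathbb E=[0]\oplus[2]\oplus[4]\oplus[6]$. The highest weight vectors of the summands are the powers $e^k$, $0\le k\le3$, of $e=p\partial_q$. The case $k=3$ is excluded by $e^3q^3=6p^3$. For $k=1,2$ and $e'=q\partial_p$, the element $e\,e^ke'-e'e^ke=[e^{k+1},e']$ is nonzero and lies in $[2k+2]$. So these cases are excluded too. ∎

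## 5. Lie algebras of skew-adjoint differential operators

**5.1.** Let $\mathfrak p$ be the bundle of traceless self-adjoint endomorphisms of $E$. Its fiber is a nontrivial absolutely irreducible $\mathfrak{sp}(E_x)$-module, and
$$[\mathfrak p,\mathfrak p]=\mathfrak{sp}(E),\qquad[\mathfrak p,\mathfrak{sp}(E)]=\mathfrak p .$$
The symbol $\sigma_k(D)$ of an operator $D\in\mathfrak D$ of order at most $k$ takes values in $\mathfrak{sp}(E)$ if $k$ is even, and in $\mathbb R\operatorname{Id}\oplus\mathfrak p$ if $k$ is odd.

**Lemma 5.1.** *Let $\mathfrak b\subset\mathfrak D$ be a Lie subalgebra containing $\mathfrak s$.*

1. *If some $D\in\mathfrak b$ is not of type $\mathfrak a$ on an open set $W$, then $\mathfrak l(U)\subset\mathfrak b$ for some nonempty open $U\subset W$.*
2. *If $\mathfrak b\not\subset\mathfrak a^+$, then there are a Darboux chart $U$ and a nowhere vanishing vector field $X$ on $U$ with the following property. Every $D\in\mathfrak D(U)$ of order at most one with $\sigma_1(D)\in X\otimes\Gamma_c(U,\mathfrak p)$ lies in $\mathfrak b$.*

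*Proof.* For $D\in\mathfrak b$, $e,e'\in\mathfrak s(W)$, and $f\in C^\infty(M)$, the algebra $\mathfrak b$ contains
$$D'=[fe,[e',D]]-[e,[fe',D]]=e[D,f]e'-e'[D,f]e.\tag{5.1}$$
If $D|_W$ has order $k\ge1$, then $D'$ has order at most $k-1$. With $\xi=df_x$ and $C=\sigma_k(D)(\xi)$,
$$\sigma_{k-1}(D')(\xi)=k(eCe'-e'Ce).$$
If $C$ is a nonzero scalar, this is a nonzero multiple of $[e,e']$, so it can be made nonscalar. If $C$ is not scalar, Lemma 4.2 shows that it can be made to lie outside $\mathfrak s_x+\mathbb R\operatorname{Id}$.

Suppose $D$ is not of type $\mathfrak a^+$ on $W$. Iterating (5.1) produces a first order $D_1\in\mathfrak b$ whose symbol is nonscalar at some $x\in W$. One more step produces $A\in\mathfrak b\cap\mathfrak l$ with $A_x\notin\mathfrak s_x$. If instead $D$ has type $\mathfrak a^+$ but not type $\mathfrak a$ on $W$, then some $[e,D]$ with $e\in\mathfrak s(W)$ is such an $A$, because $\mathfrak s_x$ is its own normalizer.

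Let $\mathfrak m$ be the largest $C^\infty(M)$-submodule of $\mathfrak b\cap\mathfrak l$. It is a Lie algebra containing $\mathfrak s$. It also contains $[e,A]$ for every $e\in\mathfrak s$, since $f[e,A]=[fe,A]$. By Lemma 4.1, $\mathfrak m_x=\mathfrak{sp}(E_x)$. Lemma 2.1 now gives (1), with $U$ a Darboux chart around $x$.

For (2), take $W=M$. The symbols of the first order elements of $\mathfrak b$ are stable under commutators with $\mathfrak l(U)$. By Burnside's theorem, sums of iterated commutators realize every compactly supported section of $\operatorname{End}(\mathfrak p)$ over $U$, extended by zero on scalars. Choose a constant linear form $\lambda$ on $\mathfrak p$, also extended by zero, such that $X=(1\otimes\lambda)\sigma_1(D_1)$ is nonzero at $x$. Shrink $U$ so that $X$ has no zeros. Applying $C\otimes\lambda$ produces an element of $\mathfrak b\cap\mathfrak D(U)$ with symbol $X\otimes C$, for any $C\in\Gamma_c(U,\mathfrak p)$. Any other element of $\mathfrak D(U)$ of order at most one with this symbol differs from it by an element of $\mathfrak l(U)$. ∎

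**Lemma 5.2.** *Let $\mathfrak b\subset\mathfrak D$ be a Lie subalgebra containing $\mathfrak s$ and not contained in $\mathfrak a^+$.*

1. *For some $D\in\mathfrak b$ and $\Pi_0\in\Gamma_c(E)$, the problem $\partial_t\Pi=-D\Pi$, $\Pi(0)=\Pi_0$, has no smooth solution on any open interval containing $0$.*
2. *If $\mathfrak b$ is $\operatorname{Ham}$-invariant, then $\mathfrak b=\mathfrak D$.*

*Proof.* Take $U$ and $X$ from Lemma 5.1(2).

(1) Split the fiber into Lagrangian subspaces $L\oplus L^*$. As $\dim L\ge2$, there is a traceless $J\in\operatorname{End}L$ with eigenvalue $i$. Then $C=J\oplus J^t$ is a constant section of $\mathfrak p$, and $z\circ C=iz$ for some nonzero complex linear form $z$ on the fiber. For a cutoff function $\chi$ in $U$,
$$D=\chi\,C\,(X+\tfrac12\operatorname{div}X)\,\chi\in\mathfrak b .$$
On a small open set where $\chi=1$, choose coordinates with $X=\partial_{y^1}$, and write $|\Omega_n|=r^2|dy|$. For any solution, $w=r\,z(\Pi)$ satisfies the Cauchy–Riemann equation $\partial_tw+i\partial_{y^1}w=0$. Thus $r\,z(\Pi_0)$ is real analytic in $y^1$. This fails for suitable $\Pi_0$.

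(2) By Lemmas 5.1 and 2.1, $\mathfrak l\subset\mathfrak b$, and every element of $\Gamma_c(TM\otimes\mathfrak p)$ is the symbol of an element of $\mathfrak b$. For $D_1$ and $D_k$ of orders $1$ and $k$,
$$\sigma_{k+1}([D_1,D_k])=[\sigma_1(D_1),\sigma_k(D_k)].$$
By induction, every traceless symbol that occurs in $\mathfrak D$ occurs in $\mathfrak b$.

It remains to realize the traces in odd order $k$. Let $s$ be a scalar symbol of degree $k$ supported in a Darboux chart. Choose $\tilde s$ of degree $k+1$, with the same support in $M$, such that $\partial\tilde s/\partial\xi_1=s$. Choose $w,e,e'\in\mathfrak s$, constant near that support, with $\operatorname{tr}(w[e',e])\ne0$ there. Apply (5.1), with $f=x^1$ near the support, to an element of $\mathfrak b$ with symbol $\tilde sw$. The result has symbol $s(ewe'-e'we)$, whose trace is a nonzero constant multiple of $s$. So all symbols occur, and $\mathfrak b=\mathfrak D$ by induction on the order. ∎

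**5.2.** Third variations are restricted by the following lemma.

**Lemma 5.3.** *Let $B$ be a bidifferential operator such that $c(\gamma,\Pi,\Upsilon)=\langle B_\gamma\Pi,\Upsilon\rangle$ is symmetric on $\Gamma_c(E)$. If every $B_\gamma$ has type $\mathfrak a^+$ on an open set $W$, then $B|_W$ is a tensor. If every $B_\gamma$ has type $\mathfrak a$ on $W$, then $B|_W=0$.*

*Proof.* Let $X_\gamma$ be the vector field associated with $B_\gamma$ in (2.4). For $f\in C_c^\infty(W)$,
$$c(\gamma,f\Pi,\Upsilon)-c(\gamma,\Pi,f\Upsilon)=\int_M(X_\gamma f)\,\omega(\Pi,\Upsilon)\,\Omega_n .$$
The cyclic sum of the left side vanishes by symmetry. Hence
$$\int_M\big((X_\gamma f)\,\omega(\Pi,\Upsilon)+(X_\Pi f)\,\omega(\Upsilon,\gamma)+(X_\Upsilon f)\,\omega(\gamma,\Pi)\big)\Omega_n=0 .$$
Since $\operatorname{rank}E\ge4$, near a point where $\gamma\ne0$ one can take $\Pi$ and $\Upsilon$ pointwise $\omega$-orthogonal to $\gamma$, with $\omega(\Pi,\Upsilon)$ an arbitrary bump function. So $X_\gamma=0$ wherever $\gamma\neq0$. By continuity and locality, $X_\gamma=0$ on $W$. Thus $B_\gamma\Pi=B_\Pi\gamma$ is tensorial in both arguments.

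In the second case, $B_{u^3}v^3=B_{v^3}u^3$ is a cubic divisible by both $u^2$ and $v^2$. It therefore vanishes for independent covectors $u,v$, and so $B|_W=0$. ∎

## 6. Lie algebras of vector fields containing $\mathfrak{ham}$

Let $\mathfrak{vec}$ be the Lie algebra of compactly supported vector fields. Let $\mathfrak{symp}$ and $\mathfrak{svec}$ consist of the symplectic and the divergence-free ones. For a bivector field $P$, define $\operatorname{Div}P$ by $\iota_{\operatorname{Div}P}\Omega_n=d\iota_P\Omega_n$, where $\iota_{Y\wedge Z}=\iota_Y\iota_Z$. Then $\operatorname{Div}(Y\wedge Z)=[Y,Z]$ wherever $Y$ and $Z$ are divergence-free. Put $\mathfrak{ex}=\operatorname{Div}\Gamma_c(\Lambda^2TM)$. The flux maps give
$$\mathfrak{symp}/\mathfrak{ham}=H^1_c(M),\qquad\mathfrak{svec}/\mathfrak{ex}=H_c^{2n-1}(M).$$

**Lemma 6.1.** *The $\operatorname{Ham}$-invariant Lie algebras between $\mathfrak{ham}$ and $\mathfrak{vec}$ are exactly the linear subspaces $\mathfrak v$ satisfying one of*
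$$\mathfrak{ham}\subset\mathfrak v\subset\mathfrak{symp},\qquad\mathfrak{ex}\subset\mathfrak v\subset\mathfrak{svec},\qquad\mathfrak v=\mathfrak{vec}.\tag{6.1}$$

*Proof.* These subspaces are invariant subalgebras, because $[\mathfrak{symp},\mathfrak{symp}]\subset\mathfrak{ham}$, $[\mathfrak{svec},\mathfrak{svec}]\subset\mathfrak{ex}$, and $\operatorname{Ham}$ acts trivially on $H^*_c(M)$.

Conversely, suppose $X\in\mathfrak v$ is not symplectic. Put $\beta=dX^\flat$ and $\rho=\operatorname{div}X$, so that $\beta\wedge\Omega_{n-1}=\rho\,\Omega_n$. Since $\int_M\rho\,\Omega_n=0$, the function $\rho$ is zero or nonconstant. For $f\in C_c^\infty(M)$ define $Y_f$ by $Y_f^\flat=\iota_{H_f}\beta$. Cartan's formula gives $Y_f-[H_f,X]\in\mathfrak{ham}$. Hence
$$Y_f\in\mathfrak v,\qquad\operatorname{div}Y_f=H_f\rho .$$

The first step is to show that $\mathfrak{ex}\subset\mathfrak v$. If $n=1$ then $\mathfrak{ex}=\mathfrak{ham}$, so suppose $n\ge2$. There is a point $x$ with $\beta_x\notin\mathbb R\Omega_x$ at which either $d\rho_x\neq0$ or $\rho\equiv0$. If $\rho\equiv0$, any point with $\beta_x\ne0$ serves. Otherwise, note that if $\beta=c\,\Omega$ on an open set, then $d\beta=0$ forces $d\rho=n\,dc=0$ there.

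Some $z\in\ker d\rho_x$ has $\iota_z\beta$ and $\iota_z\Omega$ linearly independent. Otherwise, for some constant $c$, the two-form $\beta_x-c\,\Omega_x$ would have a kernel of codimension at most one, and so would vanish. Choose $\ell\in C_c^\infty(M)$ with $H_\ell(x)=z$ and $H_\ell\rho=0$ near $x$. When $d\rho_x\ne0$, this is done by taking $\ell$ linear near $x$ in Darboux coordinates one of which is $\rho$.

Both $Y_\ell$ and $\ell Y_\ell=Y_{\ell^2/2}$ lie in $\mathfrak v$ and are divergence-free near $x$. For $\phi$ supported near $x$, the identity $H_{\phi\ell}=\phi H_\ell+\ell H_\phi$ gives
$$\operatorname{Div}(\phi\,H_\ell\wedge Y_\ell)=[H_{\phi\ell},Y_\ell]-[H_\phi,\ell Y_\ell]\in\mathfrak v .$$
Consider the largest $C^\infty(M)$-submodule of $\{P\in\Gamma_c(\Lambda^2TM):\operatorname{Div}P\in\mathfrak v\}$. Its fiber at $x$ contains a nonzero decomposable bivector. It also contains $\Omega^{-1}$, because $\operatorname{Div}(\phi\,\Omega^{-1})=\pm H_\phi$. The module $\Lambda^2T_xM/\mathbb R\Omega^{-1}$ is irreducible, so Lemma 2.1 gives $\mathfrak{ex}\subset\mathfrak v$.

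Finally, suppose $\mathfrak v\not\subset\mathfrak{svec}$, and choose $X$ with $\rho\ne0$. For $f$ supported in a ball, $Y_f+fH_\rho$ is divergence-free and supported in that ball. It lies in $\mathfrak{ex}$, since $H_c^{2n-1}(\mathbb R^{2n})=0$. Thus $\mathfrak v$ contains the nonzero module $C_c^\infty(M)H_\rho$, and Lemma 2.1 gives $\mathfrak v=\mathfrak{vec}$. ∎

## 7. Maximality and classification of the extended Lie algebras

**7.1.** Three lemmas on generation come first.

**Lemma 7.1.** *A Lie subalgebra $\mathfrak k\subset\mathcal L$ containing all $\mathscr R_\alpha$ contains $\mathcal P_{\le1}$ and all $Q_e$ with $e\in\mathfrak s$.*

*Proof.* Let $u$ be a compactly supported one-form. By Lemma 3.1 and (2.3), $\{\mathscr R_{u^2},\mathscr R_{fu^2}\}$ is affine, with gradient
$$\tfrac23\varrho(u^2)(df\cdot u^2)=\tfrac23(u^p\partial_pf)\,u^3 .$$
In a Darboux chart, take $u=\chi u_0$, where $u_0\neq0$ is constant and $\chi=1$ on the support of a given function $h$. Solve $u_0^p\partial_pf=h$ on the support of $\chi$. The gradient is then $\frac23hu_0^3$, and such sections span $\Gamma_c(E)$. Brackets of the resulting affine functionals give the constants. The last claim follows from Lemma 3.1. ∎

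For such $\mathfrak k$, put $\mathfrak k_2=\{D\in\mathfrak D:Q_D\in\mathfrak k\}$. It is a Lie algebra containing $\mathfrak s$. Moreover, $\mathfrak k$ is stable under $\delta_\gamma=\{\cdot,\Theta_\gamma\}$ for $\gamma\in\Gamma_c(E)$.

**Lemma 7.2.** *Let $\mathfrak k\subset\mathcal P$ be a Lie subalgebra containing all $\mathscr R_\alpha$. If $\mathfrak k\not\subset\mathcal P_{\le2}$, then $\mathcal U(U)\subset\mathfrak k$ for some nonempty open $U$.*

*Proof.* Repeated differentiation gives $F\in\mathfrak k$ of degree exactly three. Write its third variation as $c(\gamma,\Pi,\Upsilon)=\langle B_\gamma\Pi,\Upsilon\rangle$. Then $B_\gamma\in\mathfrak k_2$. Let $W$ be the open set where the coefficients of $B$ do not all vanish. By Lemma 5.3, some $B_\gamma$ is not of type $\mathfrak a$ on $W$. By Lemma 5.1, $\mathfrak l(U')\subset\mathfrak k_2$ for some nonempty open $U'\subset W$.

Choose $a\in\Gamma_c(U',E)$ with $c(a,a,a)\neq0$, and put
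$$c_a(h_1,h_2,h_3)=c(h_1a,h_2a,h_3a),\qquad\pi=\omega(a,\Pi).$$
For $f\in C^\infty(M)$, the element $A=f\,\omega(a,\cdot)\,a$ of $\mathfrak l(U')$ has square zero. Bracketing $F$ three times with $Q_A$ therefore gives
$$\tfrac{d^3}{dt^3}F(\nabla^0+\Pi+tA\Pi)=c_a(f\pi,f\pi,f\pi)\in\mathfrak k.\tag{7.1}$$

The algebra $C^\infty(M)^{\otimes3}$ acts on trilinear forms by multiplying their arguments. Let $I$ be the ideal generated by all $f\otimes1\otimes1-1\otimes1\otimes f$ and $1\otimes f\otimes1-1\otimes1\otimes f$. The form $c_a$ equals $\int_Mb(h_1,h_2)h_3\,\Omega_n$ for a bidifferential operator $b$, and each generator of $I$ lowers the total order of $b$. So there is a largest $k\ge0$ with $I^kc_a\ne0$.

Choose $q\in I^k$ with $qc_a\ne0$. Since $I$ kills this form, it equals $\int_Mh\,h_1h_2h_3\,\Omega_n$ for a nonzero function $h$ supported in $\operatorname{supp}a$. Both $c_a$ and $qc_a$ are symmetric, so $q$ can be replaced by its symmetrization. That is a linear combination of tensors $f^{\otimes3}$. By (7.1), $\mathfrak k$ contains the nonzero ultralocal functional $\int_Mh\pi^3\,\Omega_n$.

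Brackets of ultralocal functionals are computed fiberwise. The iterated brackets of this functional with $\mathcal U_2(U')$ span a $C^\infty(M)$-module, and $\mathfrak{sp}(E_x)$ acts irreducibly and nontrivially on cubic forms. By Lemma 2.1, $\mathcal U_3(U)\subset\mathfrak k$ for some nonempty open $U$. For conjugate linear coordinates $y,y'$ on the fiber, $\{y^m,y^2y'\}=my^{m+1}$. Hence $\mathcal U_m(U)\subset\mathfrak k$ for all $m$, by induction. ∎

**Lemma 7.3.** *The Lie algebra $\mathcal P$ is generated by $\mathcal P_{\le2}$ and $\mathcal U$.*

*Proof.* Work in a Darboux chart $U$. The claim, proved by induction on $r\le d$, is that the generated algebra contains
$$\int_Mh\,(P_1\Pi)\cdots(P_r\Pi)\,u(\Pi)^{d-r}\,\Omega_n.\tag{7.2}$$
Here $h\in C_c^\infty(U)$, the $P_i$ are arbitrary scalar-valued linear differential operators, and $u\neq0$ is a constant linear form. The case $r=0$ is ultralocal. The case $r=d$ proves the lemma.

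Let $D$ be skew-adjoint on $U$, cut off away from $\operatorname{supp}h$. Bracketing (7.2) with $Q_D$ replaces each $\Pi$ in turn by $D\Pi$. Modulo terms of the form (7.2), the result is
$$(d-r)\int_Mh\,(P_1\Pi)\cdots(P_r\Pi)\,u(D\Pi)\,u(\Pi)^{d-r-1}\,\Omega_n .$$
It thus suffices that the operators $u\circ D$ span all scalar-valued operators over $C^\infty(U)$. For constant $A\in\mathfrak{sp}(E_x)$, the form $u\circ A$ is arbitrary. For a multi-index $\mu$ with $|\mu|$ even, the operators
$$A\partial^\mu,\qquad A(x^i\partial^\mu+\partial^\mu x^i)=2x^iA\partial^\mu+\mu_iA\partial^{\mu-e_i}$$
are skew-adjoint. They supply the derivatives of even and of odd order, respectively. ∎

**7.2.** An *integral curve* of $F\in\mathcal L$ is a solution of $\partial_t\nabla=-V_F(\nabla)$ on an open interval that is smooth in $(t,x)$. Call $F$ *complete* if every point of $\mathbb S$ lies on an integral curve defined on $\mathbb R$. Call $F$ *well posed* if both of the following hold.

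- Integral curves are determined by their initial values.
- For each $\nabla\in\mathbb S$ and $\Pi_0\in\Gamma_c(E)$, there is a family of integral curves $\nabla(t,s)$ with $\nabla(0,s)=\nabla+s\Pi_0$, defined for small $|t|,|s|$ and smooth in $(t,s,x)$.

**Theorem 7.4.** *Let $(M,\Omega)$ be a connected symplectic manifold, and let $\mathfrak k\subset\mathcal L$ be a Lie subalgebra containing all $\mathscr R_\alpha$.*

1. *Every element of $\mathfrak k$ is well posed if and only if $\mathfrak k$ is contained in the Lie algebra $\hat{\mathfrak g}+\mathcal U^\infty$.*
2. *If $\mathfrak k\subset\mathcal P$, then every element of $\mathfrak k$ is complete if and only if $\mathfrak k\subset\hat{\mathfrak g}^+$.*

*Proof.* (1) If $G$ is ultralocal, then so is $\delta_{\nabla^0_X\Pi}G$, by one integration by parts. Hence $\hat{\mathfrak g}+\mathcal U^\infty$ is a Lie algebra. For its elements, Hamilton's equation has the form
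$$\partial_t\Pi+\nabla^0_X\Pi=N(\Pi),\tag{7.3}$$
where $N\colon E\to E$ is smooth, preserves fibers, and vanishes over the complement of a compact set. This is an ordinary differential equation along each trajectory of $X$, so it is well posed. Compactness of the supports gives an existence time uniform in $x$.

Conversely, suppose all elements of $\mathfrak k$ are well posed. Fix $\nabla\in\mathbb S$ and put $\mathfrak b=\{D_F(\nabla):F\in\mathfrak k\}$, so that $\mathfrak s\subset\mathfrak b$. By Lemma 7.1, affine functionals may be subtracted from $F$. So every element of $\mathfrak b$ comes from some $F\in\mathfrak k$ with $V_F(\nabla)=0$. For two such functionals, the linearized gradient of $\{F,G\}$ at $\nabla$ is $[D_F(\nabla),D_G(\nabla)]$. Thus $\mathfrak b$ is a Lie algebra.

For such $F$, uniqueness gives $\nabla(t,0)=\nabla$. Therefore $\partial_s\nabla(t,s)|_{s=0}$ solves $\partial_t\Pi=-D_F(\nabla)\Pi$, with arbitrary initial value $\Pi_0$. By Lemma 5.2(1), $\mathfrak b\subset\mathfrak a^+$.

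Now let $F\in\mathfrak k$ be arbitrary. For every $\nabla$, the operator $D_F(\nabla)$ has the form (2.4), with some vector field $X(\nabla)$. Apply Lemma 5.3 to the third variation of $F$ at $\nabla$, for which $B_\gamma=\delta_\gamma D_F$. It gives $\delta_\gamma X=0$, so $X$ does not depend on $\nabla$.

Put $G=F-\mathscr J_X$. All the operators $D_G(\nabla)$ have order zero. Integrating them along segments shows that the value of $V_G(\nabla^0+\Pi)$ at $x$ depends only on $\Pi(x)$. Therefore
$$G(\nabla^0+\Pi)=G(\nabla^0)+\int_0^1\langle V_G(\nabla^0+t\Pi),\Pi\rangle\,dt$$
is ultralocal.

(2) For elements of $\hat{\mathfrak g}^+$, the map $N$ in (7.3) is affine on the fibers, so solutions exist for all time.

Conversely, suppose all elements of $\mathfrak k$ are complete. If $\mathfrak k\not\subset\mathcal P_{\le2}$, then by Lemma 7.2 it contains $\int_Mh\,y^2y'\,\Omega_n$, where $h\neq0$, $y=\omega(a,\Pi)$, $y'=\omega(a',\Pi)$, and $\omega(a,a')=1$ on $\operatorname{supp}h$. Hamilton's equation gives $\partial_ty=-hy^2$, whose solutions can blow up in finite time. So $\mathfrak k\subset\mathcal P_{\le2}$. By Lemma 5.2(1), $\mathfrak k_2\subset\mathfrak a^+$, which means $\mathfrak k\subset\hat{\mathfrak g}^+$. ∎

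**Remark 7.5.** Polynomiality cannot be dropped from (2). Adding to $\hat{\mathfrak g}^+$ the ultralocal functionals with density in $C_c^\infty(E)$ gives a larger Lie algebra. Its elements are complete, because $N$ in (7.3) still grows at most linearly.

Nor can the Ricci tensor be replaced by $\mathscr K$ in the hypothesis. On compact $M$, the quartic functional $\int_M\mathscr K^2\,\Omega_n$ is $\operatorname{Ham}$-invariant. Its integral curve through $\nabla$ is the pullback of $\nabla$ by the flow of $-2H_{\mathscr K(\nabla)}$. Together with the functionals $\int_Mf\mathscr K\,\Omega_n$, it spans a Lie algebra of complete functionals that is not contained in $\hat{\mathfrak g}^+$.

**7.3.** The classification follows from the same lemmas.

**Theorem 7.6.** *Let $(M,\Omega)$ be a connected symplectic manifold. The $\operatorname{Ham}$-invariant Lie algebras $\mathfrak k$ with $\hat{\mathfrak g}(\mathfrak{ham})\subset\mathfrak k\subset\mathcal P$ are exactly*
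$$\hat{\mathfrak g}(\mathfrak v),\qquad\hat{\mathfrak g}(\mathfrak v)+\mathcal U_2,\qquad\hat{\mathfrak g}(\mathfrak v)+\mathcal U,\qquad\mathcal P_{\le2},\qquad\mathcal P,$$
*where $\mathfrak v$ is as in (6.1).*

*Proof.* The map sending the operator (2.4) to $X$ is a $\operatorname{Ham}$-equivariant homomorphism. With (2.3) and the first step in the proof of Theorem 7.4, this shows that the listed spaces are invariant Lie algebras.

Let $\mathfrak k$ be given. Since $\mathcal P_{\le1}\subset\mathfrak k$, the algebra $\mathfrak k_2$ is $\operatorname{Ham}$-invariant. Lemma 7.2, the transitivity of $\operatorname{Ham}$, and a partition of unity show that
$$\mathfrak k\subset\mathcal P_{\le2}\qquad\text{or}\qquad\mathcal U\subset\mathfrak k.\tag{7.4}$$

Suppose $\mathfrak k_2\not\subset\mathfrak a^+$. By Lemma 5.2(2), $\mathcal P_{\le2}\subset\mathfrak k$. By (7.4) and Lemma 7.3, $\mathfrak k$ is $\mathcal P_{\le2}$ or $\mathcal P$.

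Suppose $\mathfrak k_2\subset\mathfrak a^+$, and let $\mathfrak v$ be its image in $\mathfrak{vec}$. By Lemma 6.1, $\mathfrak v$ satisfies (6.1). By Lemma 5.1(1) and invariance, either $\mathfrak k_2\subset\mathfrak a$ or $\mathfrak l\subset\mathfrak k_2$. Hence $\mathfrak k\cap\mathcal P_{\le2}$ is $\hat{\mathfrak g}(\mathfrak v)$ or $\hat{\mathfrak g}(\mathfrak v)+\mathcal U_2$. This settles the first alternative in (7.4).

In the second alternative, let $F\in\mathfrak k$ have degree $d\ge3$, and let $c$ be its $d$th variation. Lemma 5.3, applied to the third variation of $\delta_{\gamma_4}\cdots\delta_{\gamma_d}F$, gives
$$c(f\gamma_1,\gamma_2,\gamma_3,\dots,\gamma_d)=c(\gamma_1,f\gamma_2,\gamma_3,\dots,\gamma_d).$$
By symmetry, $c$ is the integral of a pointwise multilinear form. So the leading part of $F$ lies in $\mathcal U_d\subset\mathfrak k$. Subtracting it and repeating gives
$$\mathfrak k=(\mathfrak k\cap\mathcal P_{\le2})+\mathcal U=\hat{\mathfrak g}(\mathfrak v)+\mathcal U .$$
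This completes the proof. ∎

**Remark 7.7.** If $M$ is compact with $b_1(M)=0$, the list is finite. It has eleven members when $n\ge2$ and eight when $M=S^2$. Fox's algebra is the smallest, and $\hat{\mathfrak g}^+$ is the largest whose action integrates to a group.
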